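\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\La}{\overline{\Lambda}}
\newcommand{\sigp}{\vec\sigma\vec\pi}
\newcommand{\sn}{\vec\sigma\vec n}
\newcommand{\sx}{\vec\sigma\vec x}
\newcommand{\sL}{\vec\sigma\vec L}
\newcommand{\ch}{{\sf c}}
\newcommand{\sh}{{\sf s}}
\newcommand{\M}{{\cal M}}
\newcommand{\HH}{{\cal H}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\GeV}{\,\mbox{GeV}}
\newcommand{\matel}[3]{\langle #1|#2|#3\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The `BPS expansion' at arbitrary recoil}

\vspace*{10mm}
{\bf Abstract}
\end{center}
\noindent
We study $b\to c$ formfactors at and near the `BPS' limit
$\mu_\pi^2=\mu_G^2$, to all orders in $1/m_Q$ and neglecting hard gluon
corrections. The analogue of the Ademollo-Gatto theorem, so far known only
at zero recoil, is shown to hold for all four $B\to D$ formfactors at every
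momentum transfer. It follows from inequalities with explicit constants,
which also bound the formfactor ${\cal F}_+$ of $B\to D\,\ell\nu$ away from
the BPS regime. In the limit itself, the amplitudes of all bilinear currents
into any charmed state are found in closed form, up to one constant per
state. For $B\to D^*$ this fixes the shape of every formfactor and gives a
parameter-free relation between $R_1(w)$ and $R_2(w)$.

\newpage

Heavy quark symmetry reduces the $B\to D^{(*)}$ formfactors to one
Isgur-Wise (IW) function $\xi(w)$ of the product $w=vv'$ of the meson
velocities. Each order in $1/m_Q$ brings new unknown functions
\cite{luke,FN}. Present analyses therefore stop at the second order
\cite{fits}, sometimes with an additional counting rule to reduce the number
of functions \cite{RC}. The bounds that follow from inclusive sum rules
\cite{incl} are also computed to a fixed order. Since charm is not very
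heavy, statements valid to all orders are of interest.

Uraltsev found such statements in the `BPS' limit \cite{chrom,BPS}. Here the
kinetic and chromomagnetic expectation values coincide, so that the static
pseudoscalar ground state obeys $\sigp\,\varphi_0=0$, with $\vec\sigma$ and
$\vec\pi$ the Pauli matrices and the covariant momentum of the heavy quark.
The IW slope $\varrho^2$ then takes its lowest value $\frac34$
\cite{sumrules}, and the distance from the limit is measured by
\begin{equation}
\beta=\|\pi_0^{-1}\sigp\,\varphi_0\|=\sqrt{3\left(\varrho^2-\tfrac34\right)}\;,
\qquad \pi_0=\La-H\;.
\label{beta}
\end{equation}
Here $H$ is the static Hamiltonian and $\La$ its lowest eigenvalue.
Ref.~\cite{BPS} showed that at $\beta=0$ the $B\to D$ amplitude has no power
corrections, and that at zero recoil they are ${\cal O}(\beta^2)$ to all
orders in $1/m_Q$ (see also \cite{GMU}). Away from zero recoil, and already
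in the slope, corrections linear in $\beta$ were expected. No all-order
relations were obtained for $B\to D^*$.

The closest later work is that of the Orsay group. Jugeau, Le~Yaouanc,
Oliver and Raynal \cite{JBPS} showed that at $\beta=0$ the IW function is
\begin{equation}
\xi_0(w)=\left(\frac{2}{w+1}\right)^{3/2}.
\end{equation}
At first order in $1/m_Q$ they found $2\xi_3=\La\xi$ and, using Schwarz
inequalities, $\chi_1'(1)=\chi_2(1)=\chi_3'(1)=0$ for the subleading IW
functions \cite{JBPS,JLag}. The $\chi_i$ at $w>1$ were left open.
Le~Yaouanc, Oliver and Raynal \cite{LOR} decomposed the static IW function
into unitary representations of the Lorentz group, and identified $\xi_0$
with a single one of them. Heinonen and Mannel \cite{HM} derived the BPS
relations among forward matrix elements through order $1/m_Q^5$.

In this Letter we apply the group-theoretical method of Ref.~\cite{LOR} to
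the finite-mass Dirac wavefunction used in Ref.~\cite{BPS}. This solves the
BPS limit for every final state, and shows that the $B\to D$ formfactors
have no terms linear in $\beta$ at any recoil. As in those papers, hard
gluons and heavy quark loops are left out of the analysis of the
nonperturbative effects. Effects invisible to the $1/m_Q$ expansion, such as
terms $e^{-m_c/\mu_{\rm hadr}}$, are not controlled. Our starting point is
the standard description of the static limit \cite{falk,LOR}. A hadron is a
combination of products of a heavy quark spinor and a light cloud. The
clouds for all velocities lie in one Hilbert space $\HH$, which carries a
unitary representation of $SL(2,C)$. A matrix element of the static current
is the spinor bilinear times the scalar product of the clouds.

\section{`BPS' relations for \boldmath $B\to X_c$ transitions}

Let $X$ be a charmed state of mass $M_X$, spin $J$ and parity $P$. We write
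\begin{equation}
\M[\Gamma]=\frac{\matel{X(v')}{\bar c\,\Gamma b}{B(v)}}{2\sqrt{M_BM_X}}\,,
\quad w=\cosh\eta\,,\quad \ch=\cosh\frac\eta2\,,\quad \sh=\sinh\frac\eta2\,,
\end{equation}
and use the Dirac representation of the $\gamma$ matrices. In the rest frame
of $X$ let $\vec v=\vec n\sinh\eta$ and $\vec x=\vec n\tanh\frac\eta2$, so
that $x^2=\frac{w-1}{w+1}$. The polarization tensor of $X$ defines a
harmonic polynomial and two $2\times2$ matrices,
\begin{equation}
e=\epsilon^*_{i_1\ldots i_J}x_{i_1}\cdots x_{i_J}\,,\qquad
Z_-=\vec\sigma\vec\nabla e\,,\qquad Z_+=(2J+1)\,e-\sx\,Z_-\,.
\end{equation}
In the BPS limit, for any Dirac matrix $\Gamma$ and to all orders in $1/m_c$
and $1/m_b$,
\begin{equation}
\M[\Gamma]=\frac{N_X}{2\ch}\;\tr\left[\big(Z_u\,,\;-\kappa_XZ_l\big)\;
\gamma^0\Gamma\begin{pmatrix}1\\ \sx\end{pmatrix}\right].
\label{main}
\end{equation}
The constant $N_X$ depends neither on $w$ nor on $\Gamma$, and for $J\ge1$
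\begin{equation}
\begin{aligned}
P&=(-1)^J: & (Z_u,Z_l)&=(Z_-,Z_+)\,, &
\kappa_X&=\frac{J}{J+1}\;\frac{M_X-m_c+\La}{M_X+m_c-\La}\;,\\
P&=(-1)^{J+1}: & (Z_u,Z_l)&=(Z_+,Z_-)\,, &
\kappa_X&=\frac{J+1}{J}\;\frac{M_X-M_D}{M_X+M_D}\;.
\end{aligned}
\label{kappa}
\end{equation}
All spinless states other than $D$ decouple at every recoil. For $D$ itself
$Z_u=1$, $Z_l=0$ and $N_D=1$, which is the known result \cite{BPS,JBPS}. We
now derive these relations. Eqs.~(\ref{fact})--(\ref{Aphi}) below do not
assume the BPS limit.

First we extend the factorized form of the amplitude to finite masses. The
quark field and the correction to the static Lagrangian are \cite{MRR}
\[
Q=e^{-im_Qvx}\Big[1+\frac{1}{2m_Q+ivD}\,i\!\not\!\!D_\perp\Big]h_v\,,\quad
\delta{\cal L}=\bar h_v\,i\!\not\!\!D_\perp\frac{1}{2m_Q+ivD}\,
i\!\not\!\!D_\perp h_v\,.
\]
At any order the amplitude is a $T$-product of the expanded fields
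$\bar c(0)$ and $b(0)$ with insertions of $\delta{\cal L}$. Static
propagators are retarded and confined to the world line. Hence all beauty
insertions lie on the past ray along $v$, and all charm insertions on the
future ray along $v'$. The $T$-product thus splits into a charm factor
standing to the left of a beauty factor. Acting on the initial state, the
beauty factor gives a superposition of static clouds of velocity $v$ with
one Dirac index. This vector does not depend on $v'$, $m_c$ or $\Gamma$, and
by covariance it is the boost of its rest-frame value. The same holds for
charm. Therefore
\begin{equation}
\M[\Gamma]=\matel{\Psi_X(v')}{\gamma^0\Gamma}{\Psi_B(v)}\,,\qquad
\Psi(v)=e^{\eta\,\vec n\vec\alpha/2}\,e^{-i\eta\,\vec n\vec K}\,\Psi\,.
\label{fact}
\end{equation}
In the second formula $\eta$ and $\vec n$ are the rapidity and direction of
the hadron, $\vec\alpha=\gamma^0\vec\gamma$, and $\vec K$ is the hermitian
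boost generator in $\HH$. The wavefunction
$\Psi=(\varphi,\chi)\in\mathbb{C}^4\otimes\HH$ of a single hadron has unit
norm by quark number conservation. Its $1/m_Q$ series is the iterative
solution of the Dirac equation for the hadron mass $m_Q+E$,
\begin{equation}
(E-H)\,\varphi=\sigp\,\chi\,,\qquad (2m_Q+E-H)\,\chi=\sigp\,\varphi\,.
\label{dirac}
\end{equation}

Next we find how the cloud of a spinless meson depends on its velocity. Let
$\vec\jmath$ be the angular momentum in $\HH$. We call
$\varphi\in\mathbb{C}^2\otimes\HH$ a singlet if
$(\vec\jmath+\frac12\vec\sigma)\varphi=0$. Both components of a spinless
meson are singlets. On singlets the operator
\begin{equation}
A=\vec\sigma\vec K=-2\,\vec\jmath\,\vec K
\end{equation}
is a Casimir operator of the Lorentz group. It is self-adjoint and maps
singlets to singlets. Put $V=e^{-i\eta\,\vec n\vec K}$ and
$\varphi(v)=V\varphi$. The commutators $[j_k,K_l]=i\epsilon_{klm}K_m$ and
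$[K_k,K_l]=-i\epsilon_{klm}j_m$ give, for the components transverse to
$\vec n$,
\[
\vec\jmath_\perp V=V\big(\vec\jmath_\perp\cosh\eta+
\vec n\times\vec K\,\sinh\eta\big)\,.
\]
We contract this with $\vec\sigma$ and apply it to a singlet. On the right
we use
\[
\vec\sigma\vec\jmath_\perp\,\varphi=-\varphi\,,\qquad
\vec\sigma(\vec n\times\vec K)=-i(\sn\,A-\vec n\vec K)\,,\qquad
V\,\vec n\vec K\varphi=i\partial_\eta\varphi(v)\,.
\]
On the left, $\varphi(v)$ is invariant under a simultaneous rotation of the
cloud, the spin and $\vec n$. Hence
$\vec\sigma\vec\jmath_\perp\,\varphi(v)=-(\sL+1)\varphi(v)$, where $\vec L$
is the orbital momentum acting on $\vec n$. The result is
\begin{equation}
\left(\partial_\eta+\tanh\frac\eta2-\frac{\sL}{\sinh\eta}\right)\varphi(v)
=-i\,\sn\;(A\varphi)(v)\,.
\label{master}
\end{equation}
This is the familiar statement that the Casimir operator acts as the Dirac
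operator on the velocity hyperboloid (for the latter see \cite{CH}). For the
static ground state the first-order boost is
$\varphi_0(v)=\varphi_0+\pi_0^{-1}\vec\pi\vec v\,\varphi_0$ \cite{BPS}, so
that
\begin{equation}
A\varphi_0=i\,\pi_0^{-1}\sigp\,\varphi_0\,,\qquad \|A\varphi_0\|=\beta\,.
\label{Aphi}
\end{equation}

Now let $\beta=0$. As observed in Ref.~\cite{BPS}, Eq.~(\ref{dirac}) is then
solved by $\Psi_0=(\varphi_0,0)$ for any quark mass, and
$M_B-m_b=M_D-m_c=\La$. The right-hand side of Eq.~(\ref{master}) vanishes for
$\varphi_0$. The eigenvalues of $\sL$ are $\ell=0,1,2,\ldots$ and
$\ell=-2,-3,\ldots$, and the corresponding partial wave is proportional to
$\ch^{-2}\tanh^\ell\frac\eta2$. Negative $\ell$ are excluded because
$\|\varphi_0(v)\|=1$ as $\eta\to0$. Thus
\begin{equation}
\varphi_0(v)=\frac1{\ch^2}\sum_{\ell\ge0}|\vec x\,|^\ell\,u_\ell(\vec n)\,,
\qquad \sL\,u_\ell=\ell\,u_\ell\,.
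\label{tower}
\end{equation}
The terms of this sum are homogeneous spinor polynomials in $\vec x$
annihilated by
$\vec\sigma\vec\nabla=\sn\,(\partial_{|\vec x|}-\sL/|\vec x\,|)$. Those of
degree $\ell$ form a single multiplet of angular momentum $\ell+\frac12$.

The final state needs no special properties. We form the $2\times2$ matrices
\begin{equation}
y_u=\ch^2\,\tr_\HH\,|\varphi_0(v)\rangle\langle\varphi_X|\,,\qquad
y_l=\ch^2\,\tr_\HH\,|\varphi_0(v)\rangle\langle\chi_X|\,.
\end{equation}
Since $\Psi_B(v)=\ch\,(\varphi_0(v),\,\sx\,\varphi_0(v))$,
Eq.~(\ref{fact}) reads
\begin{equation}
\M[\Gamma]=\frac1\ch\;\tr\left[(y_u\,,\;y_l)\;\gamma^0\Gamma
\begin{pmatrix}1\\ \sx\end{pmatrix}\right].
\label{trace}
\end{equation}
The part of $y_{u,l}$ of degree $\ell$ lies in
$(\ell+\frac12)\otimes\frac12=\ell\oplus(\ell+1)$, and it depends linearly
and covariantly on $\epsilon^*$. So only $\ell=J-1$ and $\ell=J$ occur, each
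with a unique structure. These structures are $Z_-$ and $Z_+$. Indeed,
$\vec\sigma\vec\nabla Z_-=\nabla^2e=0$, and $\vec\sigma\vec\nabla Z_+=0$
because $\vec\sigma\vec\nabla(\sx\,Z_-)=(2J+1)Z_-$.

The clouds in $\varphi_0$, $\varphi_X$ and $\chi_X$ have parities $-1$, $P$
and $-P$. Under $\vec x\to-\vec x$ the matrices $y_u$ and $y_l$ are therefore
multiplied by $-P$ and $P$. It follows that one of them is $\frac12n_+Z_+$
and the other is $\frac12n_-Z_-$, assigned as in Eq.~(\ref{kappa}). All the
charm dynamics is contained in the two constants $n_\pm$.

Their ratio follows from the divergences of the currents. With
$q=M_Bv-M_Xv'$,
\begin{equation}
q_\mu\M[\gamma^\mu]=(m_b-m_c)\,\M[1]\,,\qquad
q_\mu\M[\gamma^\mu\gamma_5]=(m_b+m_c)\,\M[-\gamma_5]\,.
\label{ward}
\end{equation}
We use the first identity for $P=(-1)^{J+1}$ and the second for $P=(-1)^J$.
Let $\M^\mu$ and $\M_S$ denote the amplitudes on its left and right sides,
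and put $p_+=(J+1)n_+$, $p_-=Jn_-$. Since $\tr\,Z_+=2(J+1)e$ and
$\tr\,\sx Z_-=2Je$, Eq.~(\ref{trace}) gives in both cases
\[
\M^0=\frac e\ch\,(p_++p_-)\,,\qquad
\vec x\vec\M=\frac e\ch\,(x^2p_++p_-)\,,\qquad
\M_S=\frac e\ch\,(p_+-p_-)\,.
\]
We have $q^0=M_Bw-M_X$ and $\vec q=2\ch^2M_B\,\vec x$, while $w-2\ch^2x^2=1$
and $w-2\ch^2=-1$. Hence
\[
q_\mu\M^\mu=\frac e\ch\,\big[(M_B-M_X)\,p_+-(M_B+M_X)\,p_-\big]\,.
\]
The recoil dependence cancels between the two sides of Eq.~(\ref{ward}),
which leaves one condition,
\begin{equation}
(J+1)\,(\La\pm m_c-M_X)\,n_+=J\,(\La\pm m_c+M_X)\,n_-\,.
\end{equation}
The upper sign is for $P=(-1)^{J+1}$. For $J\ge1$ this is
Eq.~(\ref{kappa}). For $J=0$ we have $Z_-=0$, and $n_+$ vanishes unless
$P=-1$ and $M_X=M_D$. This proves Eq.~(\ref{main}).

Consider $B\to D^*$. With $\Delta=M_{D^*}-M_D$ we have
\begin{equation}
\kappa\equiv\kappa_{D^*}=\frac{2\La+\Delta}{2\,(2m_c+\Delta)}\;,
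\label{kstar}
\end{equation}
and, writing $N=N_{D^*}$, the traces are
\begin{gather*}
\M[\gamma^0\gamma_5]=\frac N\ch(1-2\kappa)\,e\,,\qquad
\M[\vec\gamma\gamma_5]=\frac N\ch\big[(1+\kappa x^2)\,\vec\epsilon^{\,*}
-3\kappa\,e\,\vec x\,\big]\,,\\
\M[\vec\gamma\,]=\frac{iN}\ch(1+\kappa)\;\vec x\times\vec\epsilon^{\,*}\,.
\end{gather*}
The usual formfactors \cite{FN} are defined by
$2\M[\gamma^\mu]=ih_V\epsilon^{\mu\nu\alpha\beta}\epsilon^*_\nu v'_\alpha
v_\beta$ and
$2\M[\gamma^\mu\gamma_5]=h_{A_1}(w+1)\epsilon^{*\mu}
-(\epsilon^*v)(h_{A_2}v^\mu+h_{A_3}v'^\mu)$. Using $\epsilon^*v=-2\ch^2e$ we
obtain
\begin{equation}
\begin{aligned}
h_V&=N\xi_0\,(1+\kappa)\,, &
h_{A_1}&=N\xi_0\Big(1+\kappa\,\frac{w-1}{w+1}\Big)\,,\\
h_{A_2}&=-N\xi_0\,\frac{3\kappa}{w+1}\,,\qquad &
h_{A_3}&=N\xi_0\Big(1+\kappa\,\frac{w-2}{w+1}\Big)\,.
\end{aligned}
\label{Dstar}
\end{equation}
Power corrections are present here, but they sum up into $N=h_{A_1}(1)$ and
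the mass ratio (\ref{kstar}). Let $r_*=M_{D^*}/M_B$. The measured ratios
$R_1=h_V/h_{A_1}$ and $R_2=(h_{A_3}+r_*h_{A_2})/h_{A_1}$ become
\begin{equation}
R_1(w)-1=\frac{2\kappa}{w+1+\kappa(w-1)}\;,\qquad
R_2(w)-1=-\frac{1+3r_*}{2}\,\big(R_1(w)-1\big)\,.
\label{R}
\end{equation}
The second relation contains only meson masses.

The normalization is bounded as well. Let a bar denote the average over
$\vec n$. From $\|\varphi_0(v)\|=1$ and $\ch^4=\sum(\ell+1)x^{2\ell}$ we get
$\overline{\|u_\ell\|^2}=\ell+1$. By Schur's lemma, then,
$u_\ell=2^{-1/2}\sum_m\Omega_{\ell m}(\vec n)\otimes f_{\ell m}$, with
$2\ell+2$ orthonormal spinor harmonics $\Omega_{\ell m}$ and orthonormal
clouds $f_{\ell m}$. For the polynomials $y_{u,l}$ evaluated at
$\vec x=\vec n$, Bessel's inequality gives
$\overline{\tr\,y_u^\dagger y_u}\le\frac12\|\varphi_X\|^2$ and
$\overline{\tr\,y_l^\dagger y_l}\le\frac12\|\chi_X\|^2$. For $J=1$ the
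averages of $\tr\,Z_-^\dagger Z_-$ and $\tr\,Z_+^\dagger Z_+$ are $2$ and
$4$. Hence $N^2\le\|\varphi_X\|^2$ and $2\kappa^2N^2\le\|\chi_X\|^2$, or
\begin{equation}
|h_{A_1}(1)|\le(1+2\kappa^2)^{-1/2}\,.
\label{Nbound}
\end{equation}

These results agree with what is known at first order. There $N=1$
\cite{luke} and $\kappa=\La/2m_c$, so the slope of $h_{A_1}$ is
$\frac34-\La/4m_c$, as in Ref.~\cite{JBPS}. Eqs.~(\ref{Dstar}) and the
$B\to D$ amplitude now show that $\chi_1$, $\chi_2$ and $\chi_3$ vanish for
all $w$. For a $1^+$ state, the coefficient of $\vec\epsilon^{\,*}$ in the
vector current is proportional to $x^2+\kappa_X$, with
$\kappa_X\simeq(M_X-M_D)/m_c$. This reproduces the size and sign of the
zero-recoil $B\to D_1$ amplitude of Ref.~\cite{LLSW}.

\vspace*{3mm}
{\bf Can the higher orders be checked?}
\vspace*{1mm}

There is a model in which the BPS condition is exact and Eq.~(\ref{dirac})
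can be solved at any mass. The clouds $f_{\ell m}$ contain each
$j=\frac12,\frac32,\ldots$ once. They span Majorana's representation of the
Lorentz group, in which $j+\frac12$ is the time component of a four-vector
operator \cite{majorana}. Take this space for $\HH$, with
$H=\La\,(j+\frac12)$ and $\vec\pi=i[H,\vec K]$.

On the $j=\frac12$ multiplet we have
$(\vec\sigma\vec K)^2=\vec K^2+\vec\sigma\vec\jmath$. This vanishes for total
spin $0$, so $\vec K^2=\frac32$, and it equals $2$ for total spin $1$. In the
$1^-$ channel $\varphi$ has $j=\frac12$, $\chi$ has $j=\frac32$, and $\sigp$
connects them with a matrix element of modulus $\sqrt2\,\La$.
Eq.~(\ref{dirac}) is then a $2\times2$ problem, with
\[
\Delta\,(2m_c+\Delta-\La)=2\La^2\,,\qquad
\frac{\|\chi\|}{\|\varphi\|}=\frac{\Delta}{\sqrt2\,\La}\;.
\]
Bessel's inequality is an equality in this model. So Eq.~(\ref{Nbound}) is
saturated, and $|\kappa|=\Delta/2\La$. By the eigenvalue equation this value
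coincides with Eq.~(\ref{kstar}) for every $m_c$. The identities
(\ref{ward}) were not used in this check.

\section{Expanding around the BPS limit at nonzero recoil}

We now allow $\beta\ne0$ and turn to $B\to D$. Its four formfactors are
defined by
\begin{equation}
\begin{gathered}
2\M[\gamma^\mu]=h_+\,(v+v')^\mu+h_-\,(v-v')^\mu\,,\qquad
2\M[1]=h_S\,(w+1)\,,\\
2\M[\sigma^{\mu\nu}]=ih_T\,(v'^\mu v^\nu-v'^\nu v^\mu)\,.
\end{gathered}
\end{equation}
They can be taken real by time reversal invariance. As in Ref.~\cite{BPS},
each factor $\sigp\,\varphi_0$ in a bra or a ket counts as one power of
$\beta$. We shall show that for every $w\ge1$ and to all orders in $1/m_Q$
\begin{equation}
h_+,\;h_S,\;h_T=\xi(w)+{\cal O}(\beta^2)\,,\qquad h_-={\cal O}(\beta^2)\,.
\label{AG}
\end{equation}
In particular, both relations of Ref.~\cite{BPS} for the formfactors $f_\pm$
multiplying $p_B\pm p_D$ hold up to second order at any $q^2$:
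\begin{equation}
f_+=\frac{M_B+M_D}{2\sqrt{M_BM_D}}\;\xi(w)+{\cal O}(\beta^2)\,,\qquad
f_-=-\frac{M_B-M_D}{M_B+M_D}\,f_++{\cal O}(\beta^2)\,.
\end{equation}

The counting of powers of $\beta$ is formal, but Eq.~(\ref{AG}) rests on
inequalities that do not depend on it. For the ground-state pseudoscalar
$P_Q$ at finite $m_Q$, let $\varrho_Q^2$ be the slope in $w$ of the elastic
formfactor of $\bar Q\gamma^\mu Q$, and define
\begin{equation}
\beta_Q^2=3\left(\varrho_Q^2-\tfrac34\right),\qquad
\delta_Q^2=\frac12\left(1-\frac{\matel{P_Q}{\bar QQ}{P_Q}}{2M_{P_Q}}\right).
\end{equation}
Both quantities are nonnegative, and
\begin{equation}
\begin{aligned}
|h_+(w)-h_+(1)\,\xi_0(w)|&\le\tfrac13(w-1)\,\xi_0(w)\,\beta_b\beta_c\,,\\
|h_-(w)|&\le\tfrac23(\beta_b\delta_c+\beta_c\delta_b)\,,\\
|h_{S,T}(w)-h_+(w)|&\le\tfrac23(\beta_b\delta_c+\beta_c\delta_b)
+2\delta_b\delta_c\,.
\end{aligned}
\label{ineq}
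\end{equation}
The $1/m_Q$ series need not converge. The inequalities in this Letter are
statements about the normalized vectors in Eq.~(\ref{fact}). Their constants
do not depend on the order at which the series for $\Psi$ is truncated.

To derive them we need the boost operator between two singlets. For a singlet
$\varphi$ define
\[
F\varphi=\overline{\varphi(v)}\,,\qquad
G\varphi=i\;\overline{\sn\,\varphi(v)}\,.
\]
Averaging over $\vec n$ is the same as projecting on singlets. Between
singlets we may therefore replace $V$ by $F$ and $\sn\,V$ by $-iG$. Now
average Eq.~(\ref{master}), once as it stands and once multiplied by $\sn$.
The average of $\sL\,\varphi(v)$ is zero. That of $\sn\;\sL\,\varphi(v)$ is
$-2\,\overline{\sn\,\varphi(v)}$, because $\sn$ anticommutes with $\sL+1$.
With a prime for $\partial_\eta$ we find
\begin{equation}
(\ch^2F)'=-\ch^2\,GA\,,\qquad(\sh^2G)'=\sh^2\,FA\,,\qquad
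F(0)=1\,,\quad G(0)=0\,.
\label{ode}
\end{equation}
On any subspace where $A$ is bounded, the integrated form of this system is a
Volterra equation with a bounded kernel. Its solution is unique and is a
function of $A$. It is $F=\ch\,\xi_A$ and $G=\sh\,\zeta_A$, where for real
$a$
\begin{equation}
\xi_a=\frac1{2\sh\ch^3}\int_0^\eta\!{\rm d}t\,\cosh\frac t2\,\cos at\,,\qquad
\zeta_a=\frac1{2\sh^3\ch}\int_0^\eta\!{\rm d}t\,\sinh\frac t2\,\sin at\,.
\label{kernels}
\end{equation}
Each of Eqs.~(\ref{ode}) is verified by one integration by parts. Up to the
normalization of $\zeta_a$, these are the irreducible IW functions of
Ref.~\cite{LOR}.

We evaluate Eq.~(\ref{fact}) in the frame where $v=(\ch,\sh\vec n)$ and
$v'=(\ch,-\sh\vec n)$, with $\vec n$ along the third axis. The two cloud
boosts combine into $V$. For $\Gamma=\gamma^0$, $\gamma^3$, $1$ and
$\sigma^{03}$ the spinor factors combine into $1$, $\alpha_3$,
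$\gamma^0(\ch+\sh\alpha_3)$ and $i\gamma^0(\sh+\ch\alpha_3)$, where
$\alpha_3=\gamma_5\sigma_3$. The corresponding amplitudes are $\ch h_+$,
$\sh h_-$, $\ch^2h_S$ and $i\ch\sh h_T$. We obtain a representation of all
four formfactors at finite quark masses:
\begin{equation}
\begin{aligned}
h_+&=\matel{\Psi_D}{\xi_A}{\Psi_B}\,, &
h_S&=\matel{\Psi_D}{\gamma^0(\xi_A-ix^2\gamma_5\zeta_A)}{\Psi_B}\,,\\
h_-&=-i\matel{\Psi_D}{\gamma_5\zeta_A}{\Psi_B}\,,\qquad &
h_T&=\matel{\Psi_D}{\gamma^0(\xi_A-i\gamma_5\zeta_A)}{\Psi_B}\,.
\end{aligned}
\label{rep}
\end{equation}
The masses enter only through the two rest-frame vectors, and the recoil only
through the known kernels.

The ratio $\xi_a/\xi_0$ is the mean of $\cos at$ with the probability weight
$\cosh\frac t2\,{\rm d}t/2\sh$ on $[0,\eta]$. Thus $|\xi_a|\le\xi_0\le1$.
Since $t\le2\sinh\frac t2$, the mean of $t^2$ is at most
$\frac43\sh^2=\frac23(w-1)$. We combine this with $1-\cos u\le u^2/2$ and
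with $1-\cos u\le|u|$. In $\zeta_a$ we use $|\sin at|\le|a|\sinh t$. This
gives
\begin{equation}
0\le\xi_0-\xi_a\le\frac{w-1}{3}\,\xi_0\,a^2\,,\quad
(\xi_0-\xi_a)^2\le\frac{2(w-1)}{3}\,\xi_0^2\,a^2\,,\quad
|\zeta_a|\le\frac{2|a|}{3\ch}\,.
\label{kb}
\end{equation}
The first upper bound is an equality to first order in $w-1$. Applying
Eq.~(\ref{rep}) to the elastic case we then identify
\begin{equation}
\beta_Q=\|A\Psi_{P_Q}\|\,,\qquad \delta_Q=\|\chi_{P_Q}\|\,.
\end{equation}
In passing, the static bounds $\varrho^2\ge\frac34$ \cite{sumrules} and
$\xi\le\xi_0$ \cite{LOR} extend to finite masses as $\varrho_Q^2\ge\frac34$
and $|h_+|\le\xi_0$.

Eqs.~(\ref{ineq}) now follow from the Schwarz inequality. By
Eq.~(\ref{kb}), $\xi_0-\xi_A=A\,k(A)\,A$ with $0\le k\le\frac13(w-1)\xi_0$,
which gives the first line. The matrices $\gamma_5$ and $\gamma^0\gamma_5$
connect upper with lower components. Letting $\zeta_A$ act on the upper
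component, we bound each term containing $\zeta_A$ by
$\frac23(\beta_b\delta_c+\beta_c\delta_b)$. Finally,
$\matel{\Psi_D}{(\gamma^0-1)\xi_A}{\Psi_B}=-2\matel{\chi_D}{\xi_A}{\chi_B}$
is at most $2\delta_b\delta_c$ in modulus.

It remains to count powers of $\beta$. Write
$\varphi=z\varphi_0+\varphi_\perp$ with $z>0$ and $\varphi_\perp$ orthogonal
to $\varphi_0$. With the resolvent taken on the orthogonal complement of
$\varphi_0$, Eq.~(\ref{dirac}) becomes
\[
\chi=(2m_Q+E-H)^{-1}\sigp\,(z\varphi_0+\varphi_\perp)\,,\qquad
\varphi_\perp=(E-H)_\perp^{-1}\,\sigp\,\chi\,.
\]
On iteration, every term of $\chi$ and $\varphi_\perp$ ends in
$\sigp\,\varphi_0$, and $z^2=1-\|\varphi_\perp\|^2-\|\chi\|^2$. So
$\Psi_{P_Q}-\Psi_0={\cal O}(\beta)$ at each order in $1/m_Q$. Together with
Eq.~(\ref{Aphi}) this makes $\beta_Q$ and $\delta_Q$ of order $\beta$, and
every right-hand side in Eqs.~(\ref{ineq}) is ${\cal O}(\beta^2)$. The same
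is true of $1-h_+(1)=\frac12\|\Psi_D-\Psi_B\|^2$. It is also true of
$\xi-\xi_0$, by the first of Eqs.~(\ref{ineq}) in the static limit. This
proves Eq.~(\ref{AG}).

The argument of Ref.~\cite{BPS} stopped at order $\vec v^{\,2}$, where an
operator appears that does not annihilate the BPS state. In our notation the
only operator that contributes to $F$ at this order is $\vec K^2$, and indeed
$\vec K^2\varphi_0\ne0$. On singlets, however,
\begin{equation}
\vec K^2=A^2+\tfrac32\,.
\end{equation}
The part that survives in the BPS limit is a multiple of the unit operator.
It multiplies the zero-recoil overlap, which is already protected.

\section{Application to \boldmath $B\to D\,\ell\nu$}

For massless leptons the rate is determined by
\begin{equation}
{\cal F}_+(w)=\frac{2\sqrt{M_BM_D}}{M_B+M_D}\,f_+=h_+-r\,h_-\,,\qquad
r=\frac{M_B-M_D}{M_B+M_D}\simeq0.48\,.
\end{equation}
Let $h_B(w)$ be the elastic formfactor of $\bar b\gamma^\mu b$ in the $B$
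meson. By Sect.~2 it differs from the IW function by
${\cal O}(\beta^2/m_b)$. The dependence of ${\cal F}_+$ on the charm
wavefunction is controlled by the single number
$\varepsilon=\sqrt{1-h_+(1)^2}$:
\begin{equation}
\begin{gathered}
|{\cal F}_+(w)-h_+(1)\,h_B(w)|\le C(w)\,\varepsilon\,\beta_b\,,\\
C(w)^2=\frac23\,(w-1)\,\xi_0(w)^2+\frac{8r^2}{9(w+1)}\,.
\end{gathered}
\label{Fw}
\end{equation}
At zero recoil even this number can be eliminated:
\begin{equation}
|{\cal F}_+(1)|\le\sqrt{1+\tfrac43\,r^2\left(\varrho_b^2-\tfrac34\right)}\;.
\label{F1}
\end{equation}
Neither inequality requires $\beta$ to be small.

To prove them, write $\Psi_D=h_+(1)\Psi_B+\varepsilon\Psi_\perp$, with
$\Psi_\perp$ a unit vector orthogonal to $\Psi_B$. The elastic $h_-$
vanishes, since it is real by time reversal and imaginary by
Eq.~(\ref{rep}). Hence
\[
{\cal F}_+(w)-h_+(1)\,h_B(w)=\varepsilon\,\matel{\Psi_\perp}{O}{\Psi_B}\,,
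\qquad O=\xi_A-\xi_0+ir\gamma_5\zeta_A\,.
\]
By Eq.~(\ref{kb}), $O^\dagger O=(\xi_0-\xi_A)^2+r^2\zeta_A^2\le C^2A^2$, and
Eq.~(\ref{Fw}) follows. At $w=1$ it gives
$|{\cal F}_+|\le|h_+(1)|+\frac23r\beta_b\,\varepsilon$. Maximizing over
$h_+(1)^2+\varepsilon^2=1$ yields Eq.~(\ref{F1}).

The coefficient $C$ rises from $0.32$ at $w=1$ to $0.51$ at the endpoint
$w=1.59$. For an illustration we take the lowest-order expression \cite{BPS}
\[
\varepsilon^2\simeq\frac{\mu_\pi^2-\mu_G^2}{4}\,(1+\chi_{\rm nl})
\left(\frac1{m_c}-\frac1{m_b}\right)^2,
\]
where $\chi_{\rm nl}>0$ describes the nonlocal overlap deficit. Let
$\mu_\pi^2-\mu_G^2=0.1\GeV^2$, $\chi_{\rm nl}=0.5$, $m_c=1.2\GeV$,
$m_b=4.6\GeV$ and $\varrho_b^2=0.95$. Then $\varepsilon\simeq0.12$, and the
right-hand side of Eq.~(\ref{Fw}) runs from $0.03$ to $0.05$ over the whole
decay spectrum.

Eq.~(\ref{F1}) limits the enhancement of ${\cal F}_+(1)$ by all power
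corrections together to $3\%$ for $\varrho_b^2=0.95$, and to $7\%$ for
$\varrho_b^2=1.2$. This is wider than the $1\%$ found in Ref.~\cite{BPS} for
small $\mu_\pi^2$. That figure is an estimate through order $1/m_Q^2$ which
assigns values to two nonlocal correlators. Eq.~(\ref{F1}) covers every order
and needs only the slope. The short-distance enhancement, about $3\%$ at zero
recoil \cite{BPS}, is not included in these numbers.

\section{Conclusions}

The absence of terms linear in the deviation from the BPS limit is a property
of the entire $B\to D$ amplitude. It holds for the vector, scalar and tensor
currents, at any recoil and to all orders in $1/m_Q$. The reason is that the
velocity dependence is governed by one Casimir operator of the Lorentz group,
and the BPS state is a zero mode of this operator. The representation
(\ref{rep}) and the bounds (\ref{ineq}), (\ref{Fw}) and (\ref{F1}) apply
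whether or not QCD is close to the limit.

In the limit itself the condition on the $B$ meson alone fixes the recoil
dependence of every transition induced by a $b\to c$ bilinear. The final
state may have large power corrections, as $D^*$ does, but they enter only
through its mass and one normalization. These relations are less protected
than those for $B\to D$. We have not excluded or bounded corrections linear
in $\beta$ to Eqs.~(\ref{Dstar}) and (\ref{R}). The slope
$\frac34-\frac\kappa2$ of $h_{A_1}(w)/h_{A_1}(1)$ lies well below the
measured one, as was noted at first order in Ref.~\cite{JBPS}. A comparison
with data therefore requires these corrections, as well as the radiative
corrections at nonzero recoil in a Wilsonian scheme.

\end{document}
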